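\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Extending conical bicombings via step functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{conical bicombing, injective hull, step function}

\subjclass[2020]{Primary 53C23; Secondary 51F99 and 54E35}

\begin{document}

\begin{abstract}
By a theorem of Basso, the complete metric spaces with a conical bicombing are, up to isometry, the closed \(\sigma\)-convex subsets of injective metric spaces. We give a short proof of this result. It rests on the observation that a conical bicombing on \(X\) is the same thing as a \(1\)-Lipschitz retraction from a space of \(X\)-valued step functions onto the constant functions. The proof needs no optimal transport and no reduction to reversible bicombings. As a consequence, it shows that every conical bicombing on an arbitrary metric space extends to the injective hull.
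\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Conical bicombings and injective spaces}

A metric space \(Y\) is \textit{injective} if every \(1\)-Lipschitz map into \(Y\) that is defined on a subset of a metric space \(B\) has a \(1\)-Lipschitz extension to all of \(B\). These spaces go back to Aronszajn and Panitchpakdi \cite{AP}, and they include the real line, complete \(\R\)-trees and \(\ell_\infty\). Isbell \cite{Isbell} showed that every metric space \(X\) lies in a smallest injective space \(E(X)\), its \textit{injective hull}. All metric spaces in this article are non-empty.

Injective spaces are non-positively curved in the following weak sense. A \textit{bicombing} on a metric space \(X\) is a map \(\sigma\colon X\times X\times[0,1]\to X\) whose curves \(\sigma_{xy}\coloneqq\sigma(x,y,\cdot)\) satisfy
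\[
\sigma_{xy}(0)=x,\qquad \sigma_{xy}(1)=y,\qquad d(\sigma_{xy}(s),\sigma_{xy}(t))=\abs{s-t}\,d(x,y).
\]
It is \textit{conical} if
\begin{equation}\label{eq:conical}
d(\sigma_{xy}(t),\sigma_{x'y'}(t))\leq (1-t)\,d(x,x')+t\,d(y,y')
\end{equation}
for all \(x,y,x',y'\in X\) and \(t\in[0,1]\), and \textit{reversible} if \(\sigma_{xy}(t)=\sigma_{yx}(1-t)\) holds identically. Lang \cite[Proposition~3.8]{Lang} found a conical bicombing on every injective space. We refer to \cite{BM}, \cite{DL} for the general theory and to \cite{Haettel} for its role in geometric group theory.

A subset \(A\) of a metric space \(Y\) is \textit{\(\sigma\)-convex} if \(Y\) carries a conical bicombing \(\sigma\) with \(\sigma_{xy}([0,1])\subset A\) for all \(x,y\in A\). Our aim is a short proof of the following characterization, which Basso \cite[Theorem~1.1]{Basso} established for complete spaces.

\begin{Thm}\label{thm:main}
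For every metric space \(X\) the following are equivalent:
\begin{enumerate}
\item There is a conical bicombing on \(X\).
\item \(X\) is isometric to a \(\sigma\)-convex subset of an injective metric space.
\end{enumerate}
\end{Thm}

As in \cite{Basso}, the characterization follows from an extension theorem.

\begin{Thm}\label{thm:extension}
Let \(\sigma\) be a conical bicombing on a metric space \(X\). Then \(E(X)\) admits a conical bicombing \(\widetilde\sigma\) with \(\widetilde\sigma_{xy}=\sigma_{xy}\) for all \(x,y\in X\).
\end{Thm}

For reversible \(\sigma\) this is \cite[Theorem~1.2]{Basso}. The statement above is more general, since Basso and Miesch \cite[Section~3]{BM} have constructed conical bicombings that are not reversible.

\subsection{Step functions in place of measures}

The proof of Theorem~\ref{thm:main} in \cite{Basso}, which is the only earlier one we know of, runs as follows. First, \(\sigma\) is replaced by a reversible conical bicombing. This is done with \cite[Proposition~1.3]{BM}, which rests on an infinite iteration of midpoints and requires completeness. Next, \(\sigma_{xy}(t)\) is regarded as a barycenter of the measure \((1-t)\delta_x+t\delta_y\). To compare \(\sigma\) with the \(1\)-Wasserstein distance, one solves the transport problem for two-point measures and proves a strengthening of \eqref{eq:conical}. Kantorovich--Rubinstein duality then shows that the Wasserstein space of \(X\) embeds isometrically into that of \(E(X)\). Finally, the barycenter map is extended by injectivity, and the minimality of \(E(X)\) shows that the extension is again a barycenter map.

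We keep the idea of this final step, which is Basso's (see \cite[Lemma~3.3]{Basso}), and remove the need for all the preceding ones. To this end, we replace the measure \((1-t)\delta_x+t\delta_y\) by the function that equals \(y\) on \([0,t)\) and \(x\) on \([t,1)\), and we use the \(L^1\)-distance. This distance involves no minimization, so it is trivial to compute and does not depend on the ambient space. Moreover, a step function remembers the order of \(x\) and \(y\), so reversibility plays no role. One application of the triangle inequality then identifies conical bicombings with \(1\)-Lipschitz retractions (Lemma~\ref{lem:retraction}). Spaces of step functions with an integral metric are classical; they were used by Hartman and Mycielski \cite{HM} to embed topological groups into connected ones.

The whole proof consists of formula \eqref{eq:distance}, Lemma~\ref{lem:retraction} and a few lines in Section~\ref{sec:proofs}. Its only outside ingredient is Isbell's theorem, which is also used in \cite{Basso}. Section~\ref{sec:formula} is a supplement. There we recall the proof of Isbell's theorem and read off a formula for \(\widetilde\sigma\), which shows that the extension can be made to inherit the symmetries of \(\sigma\).

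%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Step functions and injective hulls}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The space of step functions}

Let \(X\) be a metric space. For \(x,y\in X\) and \(t\in[0,1]\) define \([x,y]_t\colon[0,1)\to X\) by
\[
[x,y]_t(r)\coloneqq
\begin{cases}
y & \text{if } r<t,\\
x & \text{if } r\geq t.
\end{cases}
\]
Let \(S(X)\) be the set of all these functions, and put
\[
d_1(u,v)\coloneqq\int_0^1 d(u(r),v(r))\,dr \qquad (u,v\in S(X)).
\]
Two distinct members of \(S(X)\) differ on an interval of positive length, so \(d_1\) is a metric. For \(s\leq t\), integration over \([0,s)\), \([s,t)\) and \([t,1)\) gives
\begin{equation}\label{eq:distance}
d_1\bigl([x,y]_s,[x',y']_t\bigr)=s\,d(y,y')+(t-s)\,d(x,y')+(1-t)\,d(x,x').
\end{equation}
We identify each point of \(X\) with the corresponding constant function. Then \(X\) is a metric subspace of \(S(X)\), and \([x,y]_0=x\) and \([x,y]_1=y\). If \(X\) is a subspace of \(Y\), then \(S(X)\) is a subspace of \(S(Y)\) by the definition of \(d_1\).

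\subsection{The injective hull}

We use the following two properties of \(E(X)\); see \cite{Isbell} or \cite[Proposition~3.2 and Theorem~3.3(1)]{Lang}. The standard proof is recalled in Section~\ref{sec:isbell}.

\begin{Prop}[Isbell]\label{prop:hull}
The injective hull \(E(X)\) of a metric space \(X\) contains \(X\) as a metric subspace, and the following holds:
\begin{enumerate}
\item \(E(X)\) is injective.
\item The identity is the only \(1\)-Lipschitz map \(E(X)\to E(X)\) that fixes every point of \(X\).
\end{enumerate}
\end{Prop}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extending bicombings by extending retractions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Conical bicombings as retractions}

A \textit{retraction} \(S(X)\to X\) is a map that fixes every point of \(X\).

\begin{Lem}\label{lem:retraction}
Let \(X\) be a metric space. A map \(\sigma\colon X\times X\times[0,1]\to X\) is a conical bicombing if and only if there is a \(1\)-Lipschitz retraction \(\beta\colon S(X)\to X\) such that
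\begin{equation}\label{eq:beta}
\sigma_{xy}(t)=\beta\bigl([x,y]_t\bigr)\qquad (x,y\in X,\ t\in[0,1]).
\end{equation}
\end{Lem}

\begin{proof}
Suppose that \(\sigma\) is a conical bicombing, and let \(s\leq t\). Passing through the geodesic \(\sigma_{xy'}\) and applying \eqref{eq:conical} twice, we get
\begin{align*}
d(\sigma_{xy}(s),\sigma_{x'y'}(t))
&\leq d(\sigma_{xy}(s),\sigma_{xy'}(s))+d(\sigma_{xy'}(s),\sigma_{xy'}(t))\\
&\qquad+d(\sigma_{xy'}(t),\sigma_{x'y'}(t))\\
&\leq s\,d(y,y')+(t-s)\,d(x,y')+(1-t)\,d(x,x').
\end{align*}
By \eqref{eq:distance}, the last line equals \(d_1([x,y]_s,[x',y']_t)\). Hence, \eqref{eq:beta} gives a well-defined \(1\)-Lipschitz map \(\beta\), and \(\beta(x)=\sigma_{xx}(0)=x\) for all \(x\in X\).

Conversely, let \(\beta\) be a \(1\)-Lipschitz retraction satisfying \eqref{eq:beta}. Then \(\sigma_{xy}(0)=x\) and \(\sigma_{xy}(1)=y\). Taking \(s=t\) in \eqref{eq:distance} yields \eqref{eq:conical}, and taking \((x',y')=(x,y)\) yields \(d(\sigma_{xy}(s),\sigma_{xy}(t))\leq(t-s)\,d(x,y)\) for all \(s\leq t\). The latter is an equality, because
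\[
d(x,y)\leq s\,d(x,y)+d(\sigma_{xy}(s),\sigma_{xy}(t))+(1-t)\,d(x,y)
\]
by the triangle inequality. Thus, \(\sigma\) is a conical bicombing.
\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}

Both theorems now follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Let \(\beta\colon S(X)\to X\subset E(X)\) be the retraction given by Lemma~\ref{lem:retraction}. Since \(S(X)\subset S(E(X))\) and \(E(X)\) is injective, \(\beta\) extends to a \(1\)-Lipschitz map \(\widetilde\beta\colon S(E(X))\to E(X)\). The restriction of \(\widetilde\beta\) to \(E(X)\) fixes every point of \(X\), so it is the identity by Proposition~\ref{prop:hull}(2). Hence, \(\widetilde\beta\) is a retraction, and by Lemma~\ref{lem:retraction},
\[
\widetilde\sigma_{xy}(t)\coloneqq\widetilde\beta\bigl([x,y]_t\bigr)
\]
is a conical bicombing on \(E(X)\). For \(x,y\in X\) we have \(\widetilde\sigma_{xy}(t)=\beta([x,y]_t)=\sigma_{xy}(t)\).
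\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If (1) holds, then \(X\) is a \(\sigma\)-convex subset of \(E(X)\) by Theorem~\ref{thm:extension}. If (2) holds, then the bicombing of the ambient space restricts to a conical bicombing on the isometric copy of \(X\).
\end{proof}

\begin{Rem}
The estimate in Lemma~\ref{lem:retraction} is close in spirit to those in the proof of \cite[Lemma~3.1]{Basso}, which compare reversible geodesics at equal times. The precise relation is as follows. The couplings of \((1-s)\delta_x+s\delta_y\) and \((1-t)\delta_{x'}+t\delta_{y'}\) form a segment. The costs at its two ends are
\[
d_1\bigl([x,y]_s,[x',y']_t\bigr)\qquad\text{and}\qquad d_1\bigl([x,y]_s,[y',x']_{1-t}\bigr),
\]
and the Wasserstein distance is the smaller of the two. Reversibility is needed to bound \(d(\sigma_{xy}(s),\sigma_{x'y'}(t))\) by the second cost, but only the first one matters for the extension problem.
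\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computing the extension}\label{sec:formula}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Isbell's construction}\label{sec:isbell}

Nothing in this subsection is new. The construction is due to Isbell \cite{Isbell} and the map \(p\) below to Dress \cite[(1.9)]{Dress}; we follow Lang \cite[Section~3]{Lang}.

Let \(\Delta(X)\) be the set of all \(f\colon X\to\R\) with \(f(x)+f(y)\geq d(x,y)\) for all \(x,y\in X\). Such functions are non-negative. For \(f\in\Delta(X)\) put
\[
f^*(x)\coloneqq\sup_{y\in X}\,\bigl(d(x,y)-f(y)\bigr).
\]
Then \(f^*\leq f\), and \(f\mapsto f^*\) reverses the pointwise order and does not increase the (possibly infinite) supremum distance. The injective hull is
\[
E(X)\coloneqq\{f\in\Delta(X): f^*=f\}
\]
with the supremum distance, and \(x\in X\) is identified with \(d_x\coloneqq d(x,\cdot)\in E(X)\).

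\begin{proof}[Proof of Proposition~\ref{prop:hull}]
Each \(f\in E(X)\) is a supremum of \(1\)-Lipschitz functions. Hence, \(\abs{f(y)-d(x,y)}\leq f(x)\) for all \(x,y\in X\), with equality for \(y=x\). So \(\norm{f-d_x}_\infty=f(x)\). In particular, distances in \(E(X)\) are finite and \(x\mapsto d_x\) is an isometric embedding. If a \(1\)-Lipschitz self-map of \(E(X)\) fixes \(X\) pointwise and sends \(f\) to \(g\), then
\[
g(x)=\norm{g-d_x}_\infty\leq\norm{f-d_x}_\infty=f(x)
\]
for all \(x\in X\). Thus, \(g\leq f=f^*\leq g^*=g\), which proves (2).

For \(f\in\Delta(X)\) let \(q(f)\coloneqq\frac12(f+f^*)\leq f\). As \(f(x)+f^*(y)\geq d(x,y)\) for all \(x,y\in X\), we have \(q(f)\in\Delta(X)\). The iterates \(q^n(f)\) therefore decrease pointwise to some \(p(f)\in\Delta(X)\). Letting \(n\to\infty\) in
\[
p(f)^*\geq q^n(f)^*=2q^{n+1}(f)-q^n(f),
\]
we find that \(p(f)\in E(X)\). Like \(q\), the map \(p\) fixes \(E(X)\) pointwise and does not increase the supremum distance.

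Now let \(A\) be a non-empty subset of a metric space \(B\) and let \(F\colon A\to E(X)\) be \(1\)-Lipschitz. For \(b\in B\) define, as a pointwise infimum,
\begin{equation}\label{eq:inf}
h_b\coloneqq\inf_{a\in A}\,\bigl(F(a)+d(a,b)\bigr).
\end{equation}
Then \(h_a=F(a)\) for \(a\in A\), and \(\norm{h_b-h_{b'}}_\infty\leq d(b,b')\). Moreover, \(h_b\in\Delta(X)\), since for all \(a,a'\in A\) and \(x,y\in X\),
\[
F(a)(x)+d(a,b)+F(a')(y)+d(a',b)\geq F(a)(x)+F(a)(y)\geq d(x,y).
\]
So \(b\mapsto p(h_b)\) is a \(1\)-Lipschitz extension of \(F\), and (1) follows.
\end{proof}

\subsection{Symmetries of the extension}

Any \(1\)-Lipschitz extension of \(\beta\) works in the proof of Theorem~\ref{thm:extension}. Choosing the one obtained from \eqref{eq:inf}, we arrive at
\begin{equation}\label{eq:formula}
\widetilde\sigma_{fg}(t)=p\Bigl(\,\inf_{x,y\in X,\ s\in[0,1]}\Bigl(d_{\sigma_{xy}(s)}+d_1\bigl([x,y]_s,[f,g]_t\bigr)\Bigr)\Bigr)
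\end{equation}
for \(f,g\in E(X)\) and \(t\in[0,1]\).

The extension constructed in \cite{Basso} is reversible, a fact that is used in \cite[Theorem~6.2]{BKS}. Formula \eqref{eq:formula} recovers this property and gives equivariance as well. Notice that a surjective isometry \(\alpha\colon X\to X\) extends to an isometry of \(E(X)\) via \(\alpha(f)\coloneqq f\circ\alpha^{-1}\).

\begin{Prop}
Let \(\sigma\) be a conical bicombing on a metric space \(X\) and let \(\widetilde\sigma\) be its extension \eqref{eq:formula}.
\begin{enumerate}
\item If \(\sigma\) is reversible, then so is \(\widetilde\sigma\).
\item If a surjective isometry \(\alpha\) of \(X\) satisfies \(\alpha\circ\sigma_{xy}=\sigma_{\alpha(x)\alpha(y)}\) for all \(x,y\in X\), then \(\alpha\circ\widetilde\sigma_{fg}=\widetilde\sigma_{\alpha(f)\alpha(g)}\) for all \(f,g\in E(X)\).
\end{enumerate}
\end{Prop}

\begin{proof}
The change of variables \(r\mapsto 1-r\) shows that
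\[
d_1\bigl([x,y]_s,[f,g]_t\bigr)=d_1\bigl([y,x]_{1-s},[g,f]_{1-t}\bigr).
\]
If \(\sigma\) is reversible, then substituting \((y,x,1-s)\) for \((x,y,s)\) turns the infimum in \eqref{eq:formula} for \((f,g,t)\) into the one for \((g,f,1-t)\). This proves (1).

The map \(h\mapsto h\circ\alpha^{-1}\) commutes with \(h\mapsto h^*\), and hence with \(p\). It sends \(d_{\sigma_{xy}(s)}\) to \(d_{\sigma_{\alpha(x)\alpha(y)}(s)}\). Since
\[
d_1\bigl([x,y]_s,[f,g]_t\bigr)=d_1\bigl([\alpha(x),\alpha(y)]_s,[\alpha(f),\alpha(g)]_t\bigr),
\]
it also sends the infimum for \((f,g,t)\) to the one for \((\alpha(f),\alpha(g),t)\), and (2) follows.
\end{proof}

\end{document}
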